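# The Capacity of Network Error Correction on Networks with Cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** On an acyclic multicast network with unit-capacity edges and minimum cut $\lambda>2z$, the Singleton bound $\lambda-2z$ is the capacity against $z$ adversarial edges. We study the same problem on arbitrary directed networks, where this bound can fail. We prove that it is the capacity exactly when some minimum cut contains $2z$ edges with no path to the rest of the cut, and that otherwise the capacity is at least $\lambda-2z+1$. This determines the single-error capacity of every multicast network. For every $z$, we give a min-cut formula for the capacity when all nodes are sinks, and we show that $z$ edge-disjoint paths from each sink back to the source raise the capacity to $\lambda-z$. Linear codes achieve none of these gains. A four-node network with capacity $5/2$ for $z=2$ shows that no integer-valued formula covers the remaining cases.

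**Index terms.** Network error correction, cyclic networks, Singleton bound, feedback, zero-error capacity, nonlinear network codes.

## I. Introduction

Network coding lets a source multicast over an error-free network at the rate of the smallest cut between the source and a sink [1]. Linear codes suffice [2], [3], and the answer is the same whether or not the network has directed cycles. This paper shows how cycles change the answer when an adversary controls some edges.

### A. Network Error Correction and Cycles

Yeung and Cai [4], [5] proved that an acyclic network with unit-capacity edges and minimum cut $\lambda$ has capacity $\lambda-2z$ against errors on $z$ edges. Yang, Yeung and Ngai [6] refined the bound for linear codes, so that each sink is limited only by its own maximum flow, and gave two constructions attaining it. See also [7], [8]. Codes that need no knowledge of the topology reach the same rate [9], [10]. The problem of cyclic networks was left open at the end of [6].

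Cycles are the usual situation in practice. A cycle can bring a corrupted symbol back to a node that is able to check it. The return path is also exposed to the adversary, however, and the checking node may know only a small part of the message.

The closest earlier work is that of Kim, Ho, Effros and Avestimehr [11]. They found the capacity of the two-node network with forward and feedback links, and it can exceed $\lambda-2z$. Their other results, continued in [12], concern acyclic networks with unequal link capacities. To our knowledge, the capacity of a general cyclic network was unknown even for $z=1$.

### B. Paper Outline

Let $\lambda>2z$, since otherwise the capacity is zero. We prove the following.

1. The capacity equals $\lambda-2z$ if and only if some minimum cut has $2z$ edges with no path to its other edges. Otherwise it is at least $\lambda-2z+1$ (Theorem 4). This settles $z=1$ for all networks.
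2. When every node other than the source is a sink, the capacity is given by a min-cut formula for every $z$ (Theorem 8).
3. If each sink has $z$ edge-disjoint paths back to the source, the capacity is $\lambda-z$ (Theorem 9).
4. For $z=2$ the capacity need not be an integer (Theorem 13).

We use two constructions. The first computes over the integers and compares inner products. This idea goes back to Behrend [13] and, in network coding, to the polytope codes of Kosut, Tong and Tse [14], [15]. Our contribution is to show that a generic code of this kind works on every topology.

The second construction uses packet headers [16], side information that resolves a short list of candidates [17], and the gradual exclusion of faulty edges, as in [11] and in dispute control [18]. The new difficulty is that the nodes of a directed network cannot agree on which edges to exclude.

Section II formulates the problem, and Section III proves the upper bounds. Sections IV and V give the two constructions. Section VI contains the fractional example.

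## II. The Error-Correcting Problem on a General Network

### A. Problem Formulation

Let $G=(V,E)$ be a finite directed multigraph without loops. It has a source $s$, which may have incoming edges, and a nonempty set of sinks $T\subseteq V\setminus\{s\}$. For node sets $U,U'$, let $E(U,U')$ be the set of edges from $U$ to $U'$. Put $\mathrm{In}(U)=E(V\setminus U,U)$ and $\mathrm{Out}(U)=E(U,V\setminus U)$.

A *$t$-cut* is a set $\mathrm{In}(U)$ with $t\in U$ and $s\notin U$. Put
$$\lambda_t=\mathrm{maxflow}(s,t),\qquad \lambda=\min_{t\in T}\lambda_t .$$
A *minimum cut* is a $t$-cut of size $\lambda$ for some sink $t$.

A code has a message set $\mathcal M$ and runs for $\ell$ time steps. In each step, one bit is sent on each edge. This bit is a function of the *view* of the tail, which consists of the bits it has received in earlier steps and, for $s$, the message.

An *execution with error pattern* $Z\subseteq E$ is a run in which the edges outside $Z$ deliver what was sent and the edges in $Z$ deliver arbitrary bits. As in [11], the pattern is unknown to the nodes and is fixed throughout the run.

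The code *corrects $z$ errors at $t$* if any two executions that have patterns of size at most $z$ and give $t$ the same view have the same message. For $z\ge1$, the *capacity* $C$ is the supremum of $(\log_2|\mathcal M|)/\ell$ over codes that correct $z$ errors at every sink.

**Definition 1.** A subset $X$ of a cut $K$ is *terminal* if no directed path starts with an edge of $X$ and ends with an edge of $K\setminus X$.

This is the downstream condition of [11].

**Definition 2.** A pair of node sets $U\subseteq H\subseteq V\setminus\{s\}$ is *admissible* if $U$ contains a sink and
$$|E(H\setminus U,U)|+2|\mathrm{Out}(H)|\le 2z .$$
Define
$$\gamma=\min_{(U,H)\text{ admissible}}\bigl(|\mathrm{In}(U)|+2|\mathrm{Out}(H)|-2z\bigr),$$
with $\gamma=\infty$ if there is no admissible pair.

### B. Existing Results on Generic Kernels

A *signal graph* is a finite directed graph whose vertices are called signals. It has $k$ *message signals*. These have no incoming arcs, and they have a common set of out-neighbors, the *source signals*. Each arc $(a,b)$ carries a local encoding kernel $\beta_{ab}$. For now the kernels are independent indeterminates over a field, and we compute with rational functions in them.

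Let $J$ be a set of non-message signals. A *$J$-solution* is a vector $y$, indexed by the signals, such that
$$y_b=\sum_a\beta_{ab}\,y_a \tag{1}$$
for every non-message signal $b\notin J$. Its *inputs* are its entries on the message signals (its *message part*) and on $J$. The inputs can be chosen freely, and they determine $y$.

Delete the arcs entering $J$. We use two standard facts [19], [20], [3].

- The linear map from a set of inputs to the entries on a set $O$ has rank equal to the largest number of vertex-disjoint paths from those inputs to $O$.
- The sets of signals that can be linked into $O$ by vertex-disjoint paths are the independent sets of a matroid.

**Lemma 1.** Suppose that the signal graph has $k+|J|$ vertex-disjoint paths from source signals to $O$. Then every $J$-solution that vanishes on $O$ has zero message part.

*Proof.* If a path meets $J$, start it at its last signal in $J$. The paths then survive the deletion of the arcs entering $J$. By the matroid property, a maximal linkable subset $J'$ of $J$ can be extended to a larger linkable set by adding $k$ source signals outside $J$. Prepend the message signals to the paths of these $k$ signals. The map from all inputs to $O$ therefore has rank at least $k+|J'|$, while the map from $J$ to $O$ has rank $|J'|$. ∎

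### C. Exchanging Records

Suppose that each node holds a *record* of $\rho$ bits. To *exchange* the records, we take each simple path of $G$ in turn and relay the record of its first node along it. This takes $O(\rho)$ steps, where the constant depends only on $G$.

Our proofs compare two executions with patterns $Z_1,Z_2$ and the same view at a node $t$. Throughout the paper, $P$ is the set of nodes from which $t$ can be reached in $G-(Z_1\cup Z_2)$, including $t$ itself. The following facts are immediate.

- **(P1)** Each node of $P$ has the same record in both executions.
- **(P2)** $\mathrm{In}(P)\subseteq Z_1\cup Z_2$.
- **(P3)** $s\in P$ if $\lambda_t>|Z_1|+|Z_2|$.

## III. Upper Bounds

The next lemma carries the argument of the acyclic cut-set bounds in [4], [11] over to networks with cycles.

**Lemma 2.** Let $U$ contain a sink but not $s$, and partition $\mathrm{In}(U)$ into $X$ and $F$. Suppose that a node set $H$ satisfies the following conditions.

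1. $H$ contains the heads of the edges in $X$ and no tail of an edge in $F$.
2. No edge of $\mathrm{Out}(H)$ has its head in $U$.
3. $|X|+2|\mathrm{Out}(H)|\le 2z$.

Then $C\le|F|$.

*Proof.* Partition $X$ into $X_1,X_2$ with $|X_i|+|\mathrm{Out}(H)|\le z$. If $|\mathcal M|>2^{\ell|F|}$, there are messages $m_1\ne m_2$ whose error-free executions agree on $F$.

We build two executions together, one step at a time. Execution $i$ has message $m_i$ and pattern $X_i\cup\mathrm{Out}(H)$. The edges of $\mathrm{Out}(H)$ deliver what they carry in the error-free execution for $m_i$. The edges of $X_i$ deliver what is sent on them in the other execution.

By induction on time, every node outside $H$ has its error-free view in each execution. Hence the edges of $F$ deliver the same bits in both. So do the edges of $X$, by construction. No edge inside $U$ is corrupted, so the nodes of $U$ have the same views in both executions, and the code fails. ∎

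**Theorem 3.** If $\lambda\le2z$, then $C=0$. If $\lambda>2z$, then
$$C\le\min\{\lambda-z,\gamma\},$$
and $C\le\lambda-2z$ whenever some minimum cut has a terminal set of $2z$ edges.

*Proof.* If $\lambda\le 2z$, apply Lemma 2 with $X$ a minimum cut and $H=V$.

Now let $\lambda>2z$. If $z$ edges of a minimum cut deliver only zeros, the view of the sink is determined by the other $\lambda-z$ edges. Thus $C\le\lambda-z$.

For an admissible pair $(U,H)$, apply Lemma 2 with a set $X$ of size $2z-2|\mathrm{Out}(H)|$ such that $E(H\setminus U,U)\subseteq X\subseteq\mathrm{In}(U)$. This gives $C\le\gamma$.

For a terminal set $X$, let $H$ be the set of nodes reachable from the heads of its edges. Then $\mathrm{Out}(H)=\emptyset$, and Lemma 2 gives $C\le\lambda-2z$. ∎

**Remark.** Linear codes obey the Singleton bound on every network, whatever the codebook. To see this, let $2z$ edges of a minimum cut deliver zeros. At a rate above $\lambda-2z$, two codewords $\mathbf x\neq\mathbf x'$ then agree on the rest of the cut. Subtracting the two executions gives an additive error vector $\zeta$, supported on the $2z$ edges, with which the input $\mathbf x-\mathbf x'$ produces the zero view at the sink. Write $\zeta=\zeta_1-\zeta_2$, with each term supported on $z$ edges. The sink confuses $(\mathbf x,\zeta_1)$ with $(\mathbf x',\zeta_2)$.

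## IV. Tightness of the Singleton Bound and the First Construction

### A. Tightness of the Singleton Bound

**Theorem 4.** Let $\lambda>2z$. If some minimum cut has a terminal set of $2z$ edges, then $C=\lambda-2z$. Otherwise $C\ge\lambda-2z+1$.

**Corollary 5.** For $z=1$, every multicast network has capacity
$$C=\begin{cases}0,&\lambda\le2,\\ \lambda-2,&\lambda\ge3\text{ and some minimum cut has a terminal pair of edges},\\ \lambda-1,&\text{otherwise.}\end{cases}$$

**Remark.** This capacity can be computed in polynomial time. For each sink $t$ and each pair $X$ of edges, delete $X$ and give infinite capacity to every remaining edge whose tail is reachable in $G$ from a head of $X$. Then test whether the maximum flow to $t$ is $\lambda-2$.

Both statements follow from Theorem 3 and the next theorem. As in [6], it treats each sink separately.

**Theorem 6.** Let $R\ge1$ and $z_t\ge 1$, $t\in T$, be integers. Suppose that each sink $t$ has $\lambda_t>2z_t$ and satisfies one of the following conditions.

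1. $\lambda_t\ge R+2z_t$.
2. $\lambda_t=R+2z_t-1$, and no $t$-cut of size $\lambda_t$ has a terminal set of $2z_t$ edges.

Then there are codes of rate arbitrarily close to $R$ that correct $z_t$ errors at every sink $t$.

The idea of the proof is as follows. Under condition 2, a generic linear code leaves only a one-dimensional ambiguity for each pair of error patterns. Each node reports the inner products of the vectors it has seen, at negligible cost. A path that violates the terminal condition makes these reports resolve the ambiguity.

### B. The Remaining Ambiguity

Form the signal graph whose signals are the message signals $1,\dots,R$ and the edges of $G$. Regard $s$ as the head of each message signal, and join $a$ to $b$ when $\mathrm{head}(a)=\mathrm{tail}(b)$. The kernels are indeterminates over $\mathbb Q$. The signals *at* $v$ are those with head $v$, and $y|_v$ denotes the restriction of $y$ to them.

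For a $Z$-solution $y$ and $b\in Z$, call $y_b-\sum_a\beta_{ab}y_a$ the *error* on $b$. The solution is determined by its message part and its errors, through the transfer matrix $\Phi=(I-\beta)^{-1}$. The entry $\Phi_{ab}$ is a formal power series with one monomial for each walk from $a$ to $b$.

Fix a sink $t$ and patterns $Z_1,Z_2$ of size at most $z_t$, and put $Z=Z_1\cup Z_2$. Call $(t,Z_1,Z_2)$ *critical* if some $Z$-solution vanishes at $t$ and has nonzero message part.

**Lemma 7.** Assume the hypotheses of Theorem 6, and let $(t,Z_1,Z_2)$ be critical. Then $Z_1\cap Z_2=\emptyset$, and the $Z$-solutions that vanish at $t$ are the multiples of one vector $\theta$ with polynomial entries.

Let $d_b$, $b\in Z$, be the errors of $\theta$. Let $\eta$ be the $Z$-solution with zero message part and with errors $d_b$ on $Z_1$ and $-d_b$ on $Z_2$. Then some $v\in P$ has $\theta|_v\ne0$ and $\eta|_v\ne0$.

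*Proof.* By Lemma 1, $\lambda_t<R+|Z|$. So condition 2 holds, $|Z|=2z_t$, and the patterns are disjoint. Lemma 1 also shows that a $Z$-solution which vanishes at $t$ and has zero error on some edge of $Z$ has zero message part.

Suppose that the solutions vanishing at $t$ have dimension at least two. Take a plane of them that contains a solution with nonzero message part. For each $b\in Z$, the plane contains a nonzero vector with zero error on $b$. These vectors have zero message part, so they all lie on one line. That line has zero message part and zero errors, which is impossible. Thus the solutions vanishing at $t$ form a line.

The equations of this line do not involve the kernels $\beta_{ab}$ with $b\in Z$. We may therefore take the entries of $\theta$ to be polynomials in the other kernels. The entries of $\eta$ are power series, so it suffices to show that an entry is nonzero after some kernels are set to zero.

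*Case 1: $\theta_e\ne0$ for some $e\in Z$.* Set $\beta_{ab}=0$ for all $b\in Z$. This gives $\eta_e=\pm\theta_e\ne0$. Take $v=\mathrm{head}(e)$. If $v\notin P$, then the $Z$-solution whose only nonzero input is on $e$ vanishes at $t$. It is not a multiple of $\theta$, because its message part is zero. Hence $v\in P$.

*Case 2: $\theta$ vanishes on $Z$.* Then $\theta$ is an error-free solution for the network $G-Z$. By Lemma 1, the maximum flow to $t$ in $G-Z$ is at most $R-1$. Since $\lambda_t-|Z|=R-1$, it equals $R-1$.

Let $S$ be the inclusion-wise smallest source side of a minimum $s$–$t$ cut of $G-Z$, and let $F$ be the $R-1$ edges of that cut. In $G$ the set $S$ has at least $\lambda_t$ outgoing edges, so $\mathrm{Out}(S)=F\cup Z$.

We claim that $\theta|_u\ne0$ for every $u\in S$. For $u=s$, this holds because the message part is nonzero. For $u\ne s$, the minimality of $S$ gives $R$ edge-disjoint paths from $s$ to $\{t,u\}$ in $G-Z$. By Lemma 1, $\theta$ cannot vanish at both $t$ and $u$.

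By hypothesis, $Z$ is not terminal in $F\cup Z$. Choose a path from an edge $e\in Z$ to an edge $f\in F$ in which only the first edge lies in $Z$. Let $v=\mathrm{tail}(f)$, and let $a$ be the edge before $f$ on this path. Then $v\in S$, so $\theta|_v\ne0$. Also $v\in P$, because $f$ lies on a path of a maximum flow to $t$ in $G-Z$.

Since $\mathrm{tail}(e)\in S$, we have $d_e=-\sum_{a'}\beta_{a'e}\theta_{a'}\ne0$. Set $\beta_{a'b}=0$ for all $b\in Z\setminus\{e\}$. This leaves $d_e$ unchanged and makes the other errors zero, so $\eta_a=\pm d_e\Phi_{ea}$. The chosen path still contributes to $\Phi_{ea}$. Hence $\eta_a\ne0$. ∎

### C. The First Construction

Substitute $\beta_{ab}=\kappa_{ab}x$, where the $\kappa_{ab}$ are integers and $x$ is one indeterminate. Choose the integers so that, for every $(t,Z_1,Z_2)$, the ranks of the maps considered above and the nonzero entries of $\theta$ and $\eta$ are preserved. This requires only finitely many nonzero polynomials in $\kappa$ to be nonvanishing. The conclusions of Section IV-B now hold over $\mathbb Q(x)$.

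Write $\operatorname{ord}$ for the order of vanishing at $x=0$. The order of a vector is the least order of its entries. Choose an integer $c\ge0$ that is at least the order of every nonzero entry of every $\eta$. Let $B=1+\sum|\kappa_{ab}|$. The code has integer parameters $N>c$, $q$ and $n$.

**Message.** The message consists of vectors $y_{h,i}\in\{1,\dots,q\}^n$ for $1\le h\le R$ and $0\le i\le N-c$. Put $y_{h,i}=0$ for $N-c<i\le N$, and put $y_{b,0}=0$ for every edge $b$.

**Data rounds.** In round $i=1,\dots,N$, the tail of $b$ sends $\sum_a\kappa_{ab}y_{a,i-1}$. The received vector is $y_{b,i}$. The head reads any string that does not encode an integer vector with entries in $[-B^iq,B^iq]$ as zero. Correctly transmitted vectors are therefore always in range.

**Records.** The nodes then exchange records. The record of $v$ contains the last vectors $y_{a,N}$ and all inner products $\langle y_{a,i},y_{b,j}\rangle$, for signals $a,b$ at $v$.

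With $Q=2B^Nq+1$, the rate is
$$\frac{R(N-c+1)\,n\log_2 q}{(N+O(1))\,n\log_2Q+O(N^2\log (nQ))}.$$
It tends to $R$ when $n$, then $q$, and then $N$ tend to infinity.

### D. Proof of Theorem 6

Suppose that two executions, with different messages and with patterns $Z_1,Z_2$ of size at most $z_t$, give $t$ the same view. For the first execution, put
$$y_a=\sum_{i=0}^Ny_{a,i}x^i\in\mathbb Z[x]^n .$$
Define $y'_a$ in the same way for the second, and put $\delta=y-y'$ and $\sigma=y+y'$. Modulo $x^{N+1}$, the vector $y$ satisfies (1) outside $Z_1$, and $y'$ satisfies it outside $Z_2$.

Let $\tilde\delta$ be the $Z$-solution with the same inputs as $\delta$. Then $\tilde\delta\equiv\delta\pmod{x^{N+1}}$.

If an edge $b\notin Z$ has its head in $P$, then its tail is in $P$ too. By (P1), the round-$N$ vectors at that tail agree in the two executions. So $\delta$ satisfies (1) exactly at $b$. These equations involve only signals at nodes of $P$, and they determine those signals from the inputs. Hence $\tilde\delta=\delta$ at every node of $P$.

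In particular, $\tilde\delta$ vanishes at $t$. Its message part is nonzero, so the triple is critical. Applying Lemma 7 to each of the $n$ coordinates gives
$$\tilde\delta_a=\theta_a\,w\quad\text{for all } a,$$
for some nonzero $w\in\mathbb Q(x)^n$. Let $\tau=\operatorname{ord}w$. For some message signal $h$, the vector $\delta_h=\theta_hw$ is nonzero and has degree at most $N-c$. Since $\theta_h$ is a polynomial,
$$\tau\le N-c. \tag{2}$$

The errors of $\tilde\delta$ are $d_bw$. The patterns are disjoint, so modulo $x^{N+1}$ the errors of $y$ are $d_bw$ on $Z_1$, and those of $y'$ are $-d_bw$ on $Z_2$. Therefore
$$\sigma_a\equiv\sum_{h=1}^R\Phi_{ha}\sigma_h+\eta_aw \pmod{x^{N+1}}. \tag{3}$$

Extend the inner product bilinearly over $\mathbb Q(x)$, and put $p_a=\langle\sigma_a,w\rangle$. For signals $a,b$ at one node of $P$, (P1) gives
$$p_a\theta_b+\theta_ap_b=\langle\sigma_a,\delta_b\rangle+\langle\delta_a,\sigma_b\rangle=2\langle y_a,y_b\rangle-2\langle y'_a,y'_b\rangle=0 .$$
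Suppose that $\theta_b\ne0$ for some $b$ at this node. Taking $a=b$ gives $p_b=0$, and it follows that $p_a=0$ for every $a$ at the node.

This applies to $s$, by (P3), and to the node $v$ of Lemma 7. Choose $a$ at $v$ with $\eta_a\ne0$, and take the inner product of (3) with $w$. Since $p_a=0$ and all $p_h=0$, we obtain
$$\operatorname{ord}\bigl(\eta_a\langle w,w\rangle\bigr)\ge N+1+\tau .$$
The coefficient of $x^{2\tau}$ in $\langle w,w\rangle$ is a nonzero sum of squares, so $\operatorname{ord}\langle w,w\rangle=2\tau$. Thus $c+2\tau\ge N+1+\tau$, which contradicts (2). ∎

## V. The Second Construction

### A. Capacity Formulas

**Theorem 8.** If $T=V\setminus\{s\}$ and $\lambda>2z$, then
$$C=\min\{\lambda-z,\gamma\}.$$

**Remark.** In an acyclic network, let $U$ consist of one sink of least in-degree, and let $H$ consist of this sink and its descendants. This gives $\lambda-2z$. In the two-node network with $\varphi$ feedback edges, the formula gives $\min\{\lambda-z,\lambda-2z+2\varphi\}$, which is the unit-capacity case of the result of [11].

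**Theorem 9.** Let $T$ be arbitrary, let $\lambda>2z$, and put $\varphi_t=\mathrm{maxflow}(t,s)$. Then
$$C\ge\min_{t\in T}\bigl(\lambda_t-\max\{z,\,2z-\varphi_t\}\bigr).$$
In particular, $C=\lambda-z$ if $\varphi_t\ge z$ for every sink.

**Remark.** If every node has equal in-degree and out-degree, then $\varphi_t=\lambda_t$. On such networks an error costs no more than an erasure.

In view of Theorem 3, only achievability remains to be proved. In each proof, $R$ denotes the claimed rate, which is a positive integer.

### B. Generations and Disclosure

Fix a large $N$ and put $k=RN-|V||E|$. We use a signal graph with $k$ message signals, regarded as signals at $s$ of round $0$. Its other signals are the *slots* $(e,i)$, where $e\in E$ and $1\le i\le N$ is the round. Join $(a,i-1)$ to $(b,i)$ when $\mathrm{head}(a)=\mathrm{tail}(b)$. Join each message signal to every slot of every edge leaving $s$.

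A path of $G$ with at most $|V|$ edges has at least $N-|V|$ disjoint time-shifted copies in this graph. Edge-disjoint paths have disjoint copies.

List the arcs in the order of the rounds of their heads. Let the $j$th kernel generate $\mathrm{GF}(2^{2^j})$ over $\mathrm{GF}(2^{2^{j-1}})$. Let $\mathbb F_i$ be the field generated by the kernels of rounds at most $i$, with $\mathbb F_0=\mathrm{GF}(2)$, and put $\mathbb F=\mathbb F_N$. The square-free monomials in the kernels of round $i$ are linearly independent over $\mathbb F_{i-1}$. The square-free monomials in all the kernels are linearly independent over $\mathrm{GF}(2)$.

This signal graph is acyclic, so every minor of a transfer matrix is multilinear in the kernels [20]. Our choice of kernels therefore preserves the generic ranks. Identify an edge set with the set of its slots. If $|Z|\le\lambda_v-R$, then $\lambda_v(N-|V|)\ge k+|Z|N$, and Lemma 1 gives the following.

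- **(E)** If $|Z|\le\lambda_v-R$, the message part of a $Z$-solution is a linear function of its entries at $v$.

A *generation* transmits a $k\times L$ matrix $\mathbf m$ over $\mathbb F$. The message signals hold its rows. Each slot carries a packet computed by (1) from the packets stored at its tail.

The generation ends with a *disclosure*. Each node starts with a list of column indices, its *requests*, whose length is bounded independently of $L$. The nodes exchange their lists $|V|$ times, and each time a node adds all the indices it receives to its own list. Finally the nodes exchange records. The record of a node contains its successive lists, the entries of its stored packets in the columns on its last list, and the packet headers if these are used. For fixed $N$, disclosure takes $O(\log L)$ steps.

**Lemma 10.** Consider two executions with the same view at $t$, and fix a column $j$. Let $U$ be the smallest subset of $P$ with these properties.

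1. It contains every node of $P$ that requests $j$ in either execution.
2. It contains every node of $P$ that is reachable from $U$ in $G-Z_1$ or in $G-Z_2$.

Then each node of $U$ has the same stored entries in column $j$ in both executions.

*Proof.* By (P1), each node of $P$ has the same lists in both executions. The set $U$ is obtained from the requesting nodes by at most $|V|$ applications of property 2. In each application, the index $j$ is relayed correctly in at least one execution, and so it is on the new node's list in both. Thus every node of $U$ puts column $j$ in its record. Apply (P1) again. ∎

*Proof of Theorem 9.* We use one generation. By (E), each pattern of size at most $z$ leaves at most one candidate message consistent with the data received by a sink. For each pair of distinct candidates, the sink requests a column in which they differ.

Suppose that two executions with different messages give $t$ the same view. Let $j$ be a column requested by $t$ in which the messages differ, and let $U$ be as in Lemma 10. Then $t\in U$ and $s\in P\setminus U$.

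Each of $\varphi_t$ edge-disjoint paths from $t$ to $s$ has a segment that goes from $U$ to $P\setminus U$ and has all its inner nodes outside $P$. By property 2, this segment meets both $Z_1$ and $Z_2$. Only its last edge has its head in $P$. So it contains either an edge of $Z_1\cap Z_2$ or an edge of $Z_1\cup Z_2$ with head outside $P$.

Let $Z^*$ be the set of edges of $Z_1\cup Z_2$ with head in $P$. The segments are edge-disjoint, so
$$|Z^*|\le2z-\varphi_t\le\lambda_t-R .$$
By (P2), the difference of the two executions agrees at the nodes of $P$ with the $Z^*$-solution that has the same inputs. This solution vanishes at $t$. By (E) the messages are equal, a contradiction.

The rate tends to $k/N$ as $L\to\infty$, and $k/N\to R$ as $N\to\infty$. ∎

### C. The Broadcast Code

To attain Theorem 8, errors that enter on a feedback edge must eventually be kept out of the forward traffic. We therefore run many generations and let each node close incoming edges that it finds faulty. An honest edge can also carry wrong packets, because of errors further upstream. The closing thresholds below are chosen so that the faulty edge upstream is always closed first.

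The message signals now hold the rows of $[\,I\mid\mathbf m\,]$. A packet is a pair $(\mathbf h,\mathbf u)$, with a header $\mathbf h\in\mathbb F^k$ and a payload $\mathbf u\in\mathbb F^L$. A node stores the packet received in slot $(e,i)$, unless it has closed $e$ or the header is outside $\mathbb F_i^k$. In those cases it stores zero. The source also counts the rows of $[\,I\mid\mathbf m\,]$ among its stored packets.

A stored packet is *wrong at column $j$* if $\mathbf u_j\ne\mathbf h\,\mathbf m_j$, where $\mathbf m_j$ is column $j$ of $\mathbf m$. A node is *dirty at $j$* if it stores such a packet.

An execution with pattern $Z$ is *sound* in a generation if no edge outside $Z$ is closed when the generation starts. From now on, all patterns have size at most $z$, and the message matrices of the generations are arbitrary.

In a sound generation, a header sent in round $i$ lies in $\mathbb F_i^k$. So the packets on edges outside $Z$ are stored as sent, and the stored packets form a $Z$-solution. Let $[\,\mathbf H\mid\mathbf Y\,]$ be the matrix of packets stored at a node. Since $R\le\lambda-z$, (E) gives a matrix $\mathbf D$ with
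$$\mathbf D[\,\mathbf H\mid\mathbf Y\,]=[\,I\mid\mathbf m\,].$$
Thus the node is dirty at $j$ exactly when $\mathbf Y_j$ is outside the column space of $\mathbf H$, which the node can test. If it is not dirty at $j$, it recovers $\mathbf m_j$ as the unique solution of $\mathbf H\mathbf m_j=\mathbf Y_j$.

After the data rounds of each generation, every node does the following.

1. It requests the first column $j$ at which it is dirty, if there is one, and takes part in the disclosure. If there is no such column, it skips the next two steps.
2. It looks for an execution that produces its view so far and in which no node is dirty before column $j$ in this generation. If there is one, it takes $\mathbf m_j$ from that execution. Among its stored packets that are wrong for this $\mathbf m_j$, it picks one of earliest round, say in slot $(e,i)$. It gives $e$ one *mark of level* $(j-1)N+i$.
3. It closes $e$ permanently if, for some $r$, the edge has collected $(|E|+1)^{r-1}$ marks of level $r$.

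Step 2 refers only to the code up to that point, so the code is well defined.

### D. Proof of Theorem 8

**Lemma 11.** In a sound generation with pattern $Z$, let $F$ be a set of at least $R$ edges outside $Z$. Then the headers stored in the slots of $F$ have rank $k$.

*Proof.* In $G-Z$, redirect the edges of $F$ to a new node. Consider a node set that contains $s$ but not the new node. If it contains all of $V$, it has $|F|\ge R$ outgoing edges. Otherwise it has at least $\lambda-z\ge R$, because every node other than $s$ is a sink. By Menger's theorem, $G-Z$ has $R$ edge-disjoint paths from $s$ that end with edges of $F$. Their time-shifted copies give $k$ disjoint paths from the message signals to slots of $F$, all avoiding $Z$.

We show that the headers at the ends of any $k$ disjoint paths from the message signals that avoid $Z$ are independent. We use induction on the latest round $i$ among the ends. For $i=0$, the headers form the identity matrix.

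For $i>0$, all stored headers of earlier rounds lie in $\mathbb F_{i-1}^k$, whatever the adversary did. The determinant is therefore a multilinear polynomial in the kernels of round $i$, with coefficients in $\mathbb F_{i-1}$. Take the last arcs of the paths that end in round $i$. The coefficient of the product of their kernels is the determinant for the paths with these arcs removed, which is nonzero by induction. The monomials are independent over $\mathbb F_{i-1}$, so the determinant is nonzero. ∎

**Lemma 12.** Consider two executions that are sound in the current generation and give a node $t$ the same view through its disclosure. Suppose that $t$ is dirty at $j$, and that in neither execution is any node dirty before column $j$ in this generation. Then $\mathbf m_j$ is the same in both.

*Proof.* We may assume $t\ne s$. In both executions, every node that is dirty at $j$ requests $j$. Let $U$ be as in Lemma 10, and put $A=P\setminus U$. Then $t\in U$, and no node of $A$ is dirty at $j$ in either execution. If $s\in U$, we are done. Otherwise $s\in A$, by (P3).

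Let $H_i$ be the set of nodes reachable from $U$ in $G-Z_i$, including $U$. It is disjoint from $A$, and $\mathrm{Out}(H_i)\subseteq Z_i$. Let $H$ be whichever of $H_1,H_2$ has fewer outgoing edges. Each $Z_i$ then has at least $|\mathrm{Out}(H)|$ edges with head outside $U$. So the set $X=\mathrm{In}(U)\cap(Z_1\cup Z_2)$ satisfies
$$|X|\le2z-2|\mathrm{Out}(H)| .$$

The nodes of $H\setminus U$ are outside $P$, so $E(H\setminus U,U)\subseteq X$ by (P2). Hence $(U,H)$ is admissible, and $F=\mathrm{In}(U)\setminus X$ satisfies
$$|F|\ge|\mathrm{In}(U)|+2|\mathrm{Out}(H)|-2z\ge\gamma\ge R .$$

The edges of $F$ are outside both patterns, and their tails are in $A$. So in both executions no packet on $F$ is wrong at $j$. Their heads are in $U$, so by (P1) and Lemma 10 their headers and their entries in column $j$ agree in the two executions. The headers have rank $k$ by Lemma 11. The two columns $\mathbf m_j$ are therefore equal. ∎

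*Proof of Theorem 8.* We first show by induction that every execution is sound in every generation. This is clear for the first generation. Assume that it holds through generation $g$, and fix an execution with pattern $Z$.

Consider any of these generations in which some node is dirty. Let $j^*$ be the first column at which some node is dirty. Let $i^*$ be the first round in which a packet wrong at $j^*$ is stored. Call $r^*=(j^*-1)N+i^*$ the level of the generation.

A packet of round $i^*$ on an edge outside $Z$ is a combination of earlier packets, so it is not wrong at $j^*$. Moreover, every node that is dirty at $j^*$ finds an execution in Step 2, because the true one qualifies. By Lemma 12, it obtains the true column $\mathbf m_{j^*}$. Two facts follow.

- Some edge of $Z$ receives a mark of level $r^*$.
- Every mark given to an edge outside $Z$ has level greater than $r^*$. This holds for the nodes that are dirty at $j^*$ by the preceding paragraph. Any other node gives only marks of level greater than $j^*N$.

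A closed edge has only zero packets stored, and so it receives no more marks. By the first fact, the number of generations of level less than $r$ is at most
$$\sum_{r'=1}^{r-1}|E|(|E|+1)^{r'-1}=(|E|+1)^{r-1}-1. \tag{4}$$
An edge receives at most one mark per generation. By the second fact and (4), an edge outside $Z$ has fewer than $(|E|+1)^{r-1}$ marks of level $r$, for every $r$. So it is not closed, and the execution is sound in generation $g+1$.

Now take $r=LN+1$ in (4). However many generations are run, fewer than $\Theta=(|E|+1)^{LN}$ of them contain a dirty node. In all the others, every node recovers the message matrix.

Finally, protect the sequence of message matrices with a classical code over the alphabet $\mathbb F^{k\times L}$ that corrects $\Theta$ symbol errors. By the Gilbert bound, its rate can be made to tend to one as the number of generations grows. The overall rate then tends to
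$$\frac{kL}{N(k+L)+O(\log L)},$$
which tends to $R$ when $L$, and then $N$, tend to infinity. ∎

## VI. An Example with Fractional Capacity

Consider the network with nodes $s,u,v,t$, a single sink $t$, and the following edges:

- two edges $e_1,e_2$ from $s$ to $u$, and one edge $e_0$ from $u$ to $s$;
- two edges $g_1,g_2$ from $s$ to $v$;
- one edge $f$ from $s$ to $t$;
- ten edges from $u$ to $t$, ten from $v$ to $t$, and ten from $v$ to $s$.

Here $\lambda=5$.

**Theorem 13.** For $z=2$, this network has capacity $5/2$.

*Proof.* *Upper bound.* Fix a code that corrects two errors. If no edge between $s$ and $v$ is corrupted, the behavior of $\{s,v\}$ is determined by the message $m$ and the sequence $\omega$ delivered by $e_0$. Let $g(m,\omega)\in\{0,1\}^{2\ell}$ be the bits sent on $g_1,g_2$.

Run two copies of $\{s,v\}$ with independent uniform messages $M_1,M_2$, together with one copy of $u$. Copy $i$ supplies the input $Y_i$ of $u$ on $e_i$. The output $W$ of $u$ on $e_0$ is given to both copies.

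We claim that $g(\cdot,\omega)$ is injective on the values of $M_1$ that occur together with $W=\omega$. Otherwise, take two such values $m\ne m'$ with $g(m,\omega)=g(m',\omega)$. Fix an outcome with $M_1=m'$ and $W=\omega$, and consider two executions of the real network.

- The first has message $m$ and pattern $\{e_1,e_2\}$. These edges deliver $Y_1$ and $Y_2$.
- The second has message $m'$ and pattern $\{e_2,f\}$. The edge $e_2$ delivers $Y_2$, and $f$ delivers what it carries in the first execution.

By induction on time, in both executions $u$ receives $Y_1,Y_2$ and returns $\omega$. So $v$ also has the same view in both, and hence so does $t$. This contradiction proves the claim.

Thus $H(M_1\mid W)\le2\ell$, and by symmetry $H(M_2\mid W)\le 2\ell$. Since the messages are independent,
$$\ell\ge H(W)\ge I(M_1;W)+I(M_2;W)\ge2(\log_2|\mathcal M|-2\ell).$$
Hence $C\le5/2$.

*Lower bound.* With fivefold repetition, each group of ten edges carries two bits per step reliably. The source sends $L$ codewords of a $[10,5,6]$ Reed–Solomon code over $\mathrm{GF}(16)$, assigning two positions to each of its five outgoing edges.

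Nodes $u$ and $v$ forward what they receive to $t$. Node $v$ echoes all four of its positions to $s$. Node $u$ echoes one position of $e_1$ and one position of $e_2$ on $e_0$.

For each echoed position, $s$ finds the first codeword whose echo is incorrect, if there is one. It reports the index of this codeword and the true symbol to $t$, using five edge-disjoint paths and a majority vote. The reports take $O(\log L)$ steps, so the rate tends to $5/2$.

Consider two executions with the same view at $t$. We may assume that both patterns have size two. Say that a position *differs* if the two executions send different symbols there in some codeword. Such a position lies on an edge of $Z_1\cup Z_2$.

A position on an edge of $Z_1\setminus Z_2$ cannot differ if its echo is uncorrupted in execution 1. Otherwise the report would give a true symbol different from the received one, and this cannot happen in execution 2. The same holds with the executions interchanged.

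So an edge $g_i$ that is in only one pattern contributes no differing position. An edge $e_1$ or $e_2$ that is in only one pattern contributes at most one, or at most two if that pattern contains $e_0$. The edge $f$ and any source edge in both patterns contribute at most two. There are three cases.

- If the patterns are equal, at most four positions differ.
- If they share exactly one edge, at most $2+2+1=5$ positions differ when it is an outgoing edge of $s$, and at most four otherwise.
- If they are disjoint, a pattern contributes at most three positions if it contains $f$, and at most two otherwise. The total is at most five.

The minimum distance is six, so the messages are equal. ∎

## VII. Concluding Remarks

We have determined when the network Singleton bound gives the capacity of a directed network. We have also found the capacity in three settings: one error with any set of sinks, any number of errors when all nodes are sinks, and any number of errors when each sink has $z$ edge-disjoint paths back to the source. Every gain over $\lambda-2z$ requires a nonlinear code.

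The capacity for $z\ge2$ and a general set of sinks remains open. Theorem 13 shows that it can lie strictly between $\lambda-2z+1$ and $\lambda-2z+2$, so a general answer cannot be an integer-valued cut formula. We do not know whether this capacity is always computable.

Our codes are asymptotic. They use very long blocks and exhaustive decoding, and it would be useful to reach the same rates efficiently. The case in which the adversary may change its edges during the transmission is also left open.
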